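\documentclass[12pt]{article}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rrt}{RRT$^*$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{model}{Model}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Refuting the optimality theorem for RRT$^*$ \\ via recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motion planning algorithm \rrt{} grows a random tree in $\R^d$ and rewires it within a radius $r_n$ of each new point.
Karaman and Frazzoli stated that its paths converge to the optimum when $r_n=\gamma(\log n/n)^{1/d}$ and $\gamma$ is large.
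Solovey et al.\ found a gap in the proof and left open whether this radius works.
We show that it does not.
For every $\gamma$, with positive probability \rrt{} fails to converge to the Euclidean shortest path between two points of an empty square.
For $\ell_1$ and $\ell_\infty$ length it fails in every dimension $d\ge2$, with an open goal region, and by an arbitrarily large factor.
We also find the correct condition: among non-increasing radii of at least the above order, \rrt{} is asymptotically optimal for all norms and all instances if and only if $\sum_n r_n^{d+1}=\infty$.
The negative results rest on a coupling between the rewiring process and a weighted recursive tree.
\end{abstract}

\section{Introduction}

A robot that must change its configuration without collisions needs a path in a subset of $\R^d$, and this subset is usually known only through a collision test.
Sampling-based planners find such a path by growing a random graph.
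One of the most widely used planners that also tries to make the path short is \rrt{}, due to Karaman and Frazzoli~\cite{KF}.
It maintains a tree rooted at the start.
Each new random point is attached to the best vertex within distance $r_n$, and then the vertices within this distance are rewired through the new point whenever this makes their paths cheaper.

Theorem~38 of~\cite{KF} states that \rrt{} is \emph{asymptotically optimal}, that is, the cost of its best path converges almost surely to the optimum, provided that
\begin{equation}\label{eq:KF}
r_n=\min\left\{\gamma\left(\frac{\log n}{n}\right)^{1/d},\ \eta\right\}
\quad\text{with}\quad
\gamma^d>2\left(1+\frac1d\right)\frac{\vol(F)}{\zeta_d}\:.
\end{equation}
Here $F$ is the free space, $\eta$ is the step size, and $\zeta_d$ is the volume of the unit ball.
With this radius an iteration inspects only about $\log n$ vertices.
A large literature builds on this statement (see the survey~\cite{GS}), and it is still quoted as a theorem, e.g.\ in~\cite{JN}.

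In 2020, Solovey, Janson, Schmerling, Frazzoli, and Pavone~\cite{SJSFP} showed that its proof has a gap: it overlooks the order in which the samples arrive.
They proved a substitute for the much larger radius $\gamma'(\log n/n)^{1/(d+1)}$, and left open whether the exponent $1/d$ suffices.
We answer this question in the negative, and we determine what is needed instead.
\begin{enumerate}
\item
Take Euclidean length and a target point, as in~\cite{SJSFP}, and let the target enter the tree by goal biasing.
Then \rrt{} with the radius (\ref{eq:KF}) is not asymptotically optimal in the unit square without obstacles, for any start, target, $\gamma$ and $\eta$ (Theorem~\ref{thm:euclid}).
\item
Take an open goal region, as in~\cite{KF}, where general cost functions are allowed, and let the cost be $\ell_1$ or $\ell_\infty$ length.
For every $d\ge2$ there is a convex instance on which \rrt{} fails for all non-increasing radii that are at least as large as (\ref{eq:KF}) and satisfy $\sum r_n^{d+1}<\infty$ (Theorem~\ref{thm:flat}).
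Hence Theorem~38 of~\cite{KF} is false in every dimension, and no choice of $\gamma$ repairs it.
\item
If the radii are non-increasing and $\sum r_n^{d+1}=\infty$, then \rrt{} is asymptotically optimal for every norm and every instance (Theorem~\ref{thm:positive}).
For example, $r_n=(n\log n)^{-1/(d+1)}$ suffices.
\end{enumerate}
The last two results give an exact threshold (Corollary~\ref{cor:threshold}).
In particular, a guarantee that covers all norms requires an iteration to inspect roughly $n^{1/(d+1)}$ vertices.

\subsection{Our technique and outline of the paper}

Mehrabian~\cite{M} bounds the diameter of an evolving graph in two steps.
He couples the graph with an auxiliary growing tree, whose nodes need not be the vertices of the graph, and he bounds the height of this tree by a union bound over increasing sequences of birth times.
We take the same two steps with a different aim.
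For us, a tree of small height shows that an improvement in cost cannot travel far.

Suppose that a vertex $g$, the \emph{hub}, is attached badly by a long edge, and that its surroundings are then filled with its descendants.
A cheaper route can reach $g$ only by taking over these descendants from the outside.
We mark every vertex that might have been taken over.
If marks passed only between nearby vertices, they would advance by about $r_n$ once every $r_n^{-d}$ iterations, and so would cover a total distance of about $\sum r_n^{d+1}$.
The difficulty is that rewiring one vertex takes over its whole subtree at once, and this subtree may be large.

In Section~\ref{sec:basic} we handle this with an \emph{influence tree}.
Its nodes are the iterations that mark vertices near the hub, and the parent of an iteration is the earlier iteration from which it received a mark.
If the tree paths leaving the hub are almost shortest paths, then a mark that jumps far through a subtree must move away from the hub.
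We record this loss in the edge weights, and the weighted height then bounds the advance of the marks.

The paths must be almost shortest up to an additive error of order $r_n$, which is a demanding requirement.
In Section~\ref{sec:euclid} we meet it for Euclidean length in a slowly shrinking disc around the hub, using samples in thin rectangles.
In Section~\ref{sec:flat} we meet it in a region of fixed size, for norms whose unit ball has a flat face.
Section~\ref{sec:positive} proves the positive result.

\subsection{Related work}

\rrt{} refines the RRT algorithm of LaValle and Kuffner~\cite{LK}.
The closest work to ours is~\cite{SJSFP}.
Its Theorem~1 concerns Euclidean length and the radius $\gamma'(\log n/n)^{1/(d+1)}$.
It says that the probability of having a $(1+\varepsilon)$-optimal path tends to one, if $\gamma'$ exceeds a bound that depends on the instance.
Theorem~\ref{thm:positive} gives almost sure convergence with a smaller radius that does not depend on the instance.
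Following a path by samples that arrive in the right order, as we do in Section~\ref{sec:positive}, is an idea of~\cite{SJSFP}.
That paper also observes that a chain of wrongly directed edges can be reversed only by samples arriving in the right order.
It uses this observation to expose the gap, but does not show that the algorithm fails.

Planners that solve a shortest-path problem on the sampled graph, such as PRM$^*$~\cite{KF}, FMT$^*$~\cite{JSCP} and RRT$^\#$~\cite{AT}, are not affected by our results.
See Solovey and Kleinbort~\cite{SK} for the radii that planners of this kind need.
The counting argument in Lemma~\ref{lem:height} is a weighted, spatial version of~\cite[Lemma~2.1]{M}, which is credited there to Frieze and Tsourakakis~\cite{FT}.
Kesten~\cite{K} used a similar count for diffusion-limited aggregation.

Our negative results have limits.
The failure probabilities we obtain are positive but very small.
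This rules out both almost sure convergence and convergence in probability, but says nothing about typical runs.
For Euclidean length we treat only $d=2$, the radius (\ref{eq:KF}), and a target that becomes a vertex of the tree.
We do not decide the Euclidean case for $d\ge3$ or for open goal regions, and we do not study the $k$-nearest variant of \rrt{}.

\subsection{Notation}

Throughout, $d\ge2$ and logarithms are natural.
We write $|\cdot|$ for the Euclidean norm and $B(x,r)$ for the closed Euclidean ball.
Distances are Euclidean, while the \emph{cost} of a polygonal path is its length in a fixed norm $\|\cdot\|$.
Trees are rooted, and each vertex counts as its own descendant.
A sequence of radii $(r_n)$ is always assumed to be non-increasing from some index on.

An \emph{instance} consists of a compact set $F\subset\R^d$, a start $s$ in the interior of $F$, and a goal.
The goal is either an open set $\Gamma\subset F$ or a single \emph{target} $g\neq s$ in the interior of $F$.
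Let $c^*$ be the infimum of the costs of the polygonal paths that lie in the interior of $F$ and lead from $s$ to the goal.
We assume that such a path exists.
For Euclidean length, $c^*$ is the robust optimum of~\cite{SJSFP}.

\section{Basic technique}
\label{sec:basic}

We begin with the height bound.
Given points $X_1,\dots,X_M$ and $H>0$, let
$$
W(H)=\max_{k\ge1}\ \max_{n_1<\dots<n_k}\ \sum_{i=1}^{k-1}\Big(H-\|X_{n_{i+1}}-X_{n_i}\|\Big)\:.
$$
Consider any recursive tree on these indices, meaning one in which every child has a larger index than its parent, and give the edge $mn$ the weight $H-\|X_n-X_m\|$.
Its weighted height is at most $W(H)$, however the tree depends on the points.

\begin{lemma}\label{lem:height}
Let $X_1,\dots,X_M$ be independent random points with densities at most $f$, and let $A=e\int_{\R^d}e^{-\|z\|}\,dz$.
Then
$$\p{W(H)\ge AfMH^{d+1}+3H\log M}\le M^{-2}\:.$$
\end{lemma}

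\begin{proof}
Fix $n_1<\dots<n_k$ and let $\Sigma$ be the corresponding sum.
Integrating out $X_{n_k},\dots,X_{n_2}$ in this order gives $\mathbb{E}\,e^{\Sigma/H}\le(AfH^d)^{k-1}$.
There are at most $M^k/(k-1)!$ increasing sequences of length $k$, so
$$
\mathbb{E}\,e^{W(H)/H}\le M\sum_{k\ge1}\frac{(AfMH^d)^{k-1}}{(k-1)!}=M\exp\left(AfMH^d\right)\:.
$$
Now apply Markov's inequality.
\end{proof}

The following is the algorithm of~\cite{KF}, as restated in~\cite[Algorithm~2]{SJSFP}.

\begin{model}[\rrt{}]\label{def:rrt}
Fix an instance, a step size $\eta>0$ and radii $(r_n)$.
The tree $T_0$ has the single vertex $s$.
At every moment, $c(v)$ denotes the cost of the path from $s$ to $v$ in the current tree.
Iteration $n$ turns $T_{n-1}$ into $T_n$ as follows.
\begin{enumerate}
\item
Draw a sample $X_n$ uniformly from $F$, and let $z$ be the vertex nearest to it.
If $|X_n-z|\le\eta$ put $x_n=X_n$; otherwise let $x_n$ be the point of the segment $zX_n$ at distance $\eta$ from $z$.
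If the segment $zx_n$ leaves $F$, abandon the iteration.
\item
Let $m$ be the current number of vertices.
Let $B_n$ be the set of vertices $v$ such that $|v-x_n|\le r_m$ and the segment $vx_n$ lies in $F$, and let $S_n=B_n\cup\{z\}$.
Add $x_n$ as a child of a vertex $v\in S_n$ that minimizes $c(v)+\|x_n-v\|$.
\item
For each $v\in B_n$ in turn, if $c(x_n)+\|v-x_n\|<c(v)$, then \emph{rewire} $v$ by making $x_n$ its parent.
\end{enumerate}
A uniform sample never hits a target point, so for a target $g$ we use the usual \emph{goal biasing}.
As long as $g$ is not a vertex, each sample is replaced by $g$ with a fixed probability $\beta\in(0,1)$.
\end{model}

Let $c_n$ be the cost function of $T_n$, and let $Y_n$ be the least cost of a vertex of $T_n$ in the goal, with $Y_n=\infty$ if there is none.
Asymptotic optimality requires that $\limsup Y_n\le c^*$ almost surely.

We record two simple facts.
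First, costs never increase, and
\begin{equation}\label{eq:relax}
|c_n(v)-c_n(x_n)|\le\|v-x_n\|\qquad\text{for all } v\in B_n\:.
\end{equation}
One direction comes from step~3.
The other comes from step~2, unless the cost of $v$ drops in step~3, in which case $v$ has become a descendant of $x_n$.
Second, if $x_n\ne X_n$, then every vertex $v$ of $T_{n-1}$ satisfies
\begin{equation}\label{eq:steer}
|v-x_n|\ge|v-X_n|-|X_n-x_n|\ge|z-X_n|-|X_n-x_n|=\eta\:.
\end{equation}

\subsection{Influence trees}

The rest of this section is deterministic, and $F$ is convex.
Thus no iteration is abandoned, and iteration $n$ uses the radius $r_n$.
Fix an iteration $n_0$, and call $g=x_{n_0}$ the \emph{hub}.
We assume that for $n\ge n_0$ the radii are non-increasing and satisfy $\gamma(\log n/n)^{1/d}\le r_n<\eta$, where $\gamma>0$.

Put $N_k=2^{dk}$.
\emph{Period $k$} consists of the $M_k=N_{k+1}-N_k$ iterations $n$ with $N_k<n\le N_{k+1}$.
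Let $W_k(H)$ be the quantity $W(H)$ for the samples of period $k$.
Fix $k_0\ge3$ with $N_{k_0}\ge n_0$.

\begin{definition}[marks]
Let $U_{n_0}=\{g\}$.
An iteration $n>n_0$ is \emph{quiet} if $S_n\subseteq U_{n-1}$, and in this case $U_n=U_{n-1}\cup\{x_n\}$.
Otherwise $U_n$ is obtained from $U_{n-1}$ by removing all descendants, in $T_{n-1}$, of the vertices of $S_n\cap U_{n-1}$.
The vertices of $T_n$ outside $U_n$ are \emph{marked}.
Iteration $n$ \emph{marks} $v$ if $v\notin U_n$ and $v\in U_{n-1}\cup\{x_n\}$.
For $v\in U_n$ put $D_n(v)=c_n(v)-c_n(g)$.
\end{definition}

Marks are permanent, and they have no effect on the algorithm.

\begin{lemma}\label{lem:marks}
\begin{enumerate}[(i)]
\item
If $v\in U_n$, then $v$ is a descendant of $g$ in $T_n$, the path from $g$ to $v$ lies in $U_n$, and $g$ has never been rewired.
The cost $D_n(v)$ of this path does not increase while $v$ is unmarked.
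\item
Let $u$ and $v$ be distinct vertices, the younger of which is born in iteration $n>n_0$, and suppose that $|u-v|\le r_n$.
If $v\in U_m$ for some $m\ge n$, then $u\in U_n$ and $D_m(v)\le D_n(u)+\|u-v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction.
In a quiet iteration, $x_n$ is attached to a descendant of $g$, so it cannot offer $g$ a cheaper path.
The other ancestors of $g$ are marked, so they lie outside $S_n$ and are not rewired either.
Hence $c(g)$ is unchanged, and no $D(v)$ increases.
All new edges join unmarked vertices, so every vertex of $U_n\setminus\{g\}$ has its parent in $U_n$.
As $s$ is marked, following parents from such a vertex leads to $g$.
In an iteration that is not quiet, only vertices of $S_n$ are rewired.
If $v$ stays unmarked, then its path from $g$ avoids $S_n$, so this path is unchanged and stays unmarked.

In (ii), $v$ either equals $x_n$ or lies in $B_n$.
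In both cases $v$ would be marked at time $n$ if iteration $n$ were not quiet.
So it is quiet and $u\in U_n$.
The inequality follows from (\ref{eq:relax}) and (i).
\end{proof}

The next lemma is the coupling.

\begin{lemma}\label{lem:barrier}
Let $\varphi:F\to\R$ satisfy $\varphi(g)=0$ and $|\varphi(x)-\varphi(y)|\le\|x-y\|$.
Let $j\ge k_0$, $\rho>\rho'>0$, $h\ge0$, and $Z=\{x\in F:\varphi(x)<\rho\}$.
Let $r$ be such that $|z|\le r_{N_j}$ implies $\|z\|\le r$, and put $H=h+4r$.
Suppose that
\begin{enumerate}[(a)]
\item no vertex in $Z$ is marked at time $N_j$;
\item every point of $Z$ is within distance $r_{N_{j+1}}$ of a vertex of $T_{N_j}$;
\item $D_m(v)\le\max\{\varphi(v),\rho'\}+h$ whenever $N_j\le m\le N_{j+1}$ and $v\in U_m\cap Z$;
\item $W_j(H)+H\le\rho-\rho'$.
\end{enumerate}
Then no vertex $v$ with $\varphi(v)<\rho'$ is marked at time $N_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that an iteration $n$ of period $j$ marks a vertex $v\in Z$.
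We claim that $x_n=X_n$, $S_n=B_n$, and
\begin{equation}\label{eq:cone}
\|v-x_n\|\le\max\{\varphi(v),\rho'\}-\varphi(x_n)+h+2r\:.
\end{equation}
If $B_n$ were empty, then $S_n$ would consist of one marked vertex.
So $v$ would be $x_n$, and this contradicts (b).
Hence $B_n$ is nonempty.
By (\ref{eq:steer}) we have $x_n=X_n$, and so the nearest vertex belongs to $B_n$.
Inequality (\ref{eq:cone}) is trivial if $v=x_n$.
Otherwise $v$ is a descendant in $T_{n-1}$ of some $v'\in B_n\cap U_{n-1}$.
Since $D_{n-1}(v')\ge\|v'-g\|\ge\varphi(v')$, condition (c) gives
$$
\|v-v'\|\le D_{n-1}(v)-D_{n-1}(v')\le\max\{\varphi(v),\rho'\}+h-\varphi(v')\:.
$$
Using $\|v'-x_n\|\le r$ twice, we obtain (\ref{eq:cone}).

Assume that the conclusion is false, and let $n^*$ be the first iteration that marks a vertex with $\varphi<\rho'$.
By (a), it belongs to period $j$.
The nodes of the \emph{influence tree} are a root and the iterations $n\le n^*$ of period $j$ that mark a vertex of $Z$.
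Such an iteration is not quiet, so we can choose a vertex $y_n\in B_n$ that was marked earlier.
If $y_n\notin Z$, we join $n$ to the root; note that then $\varphi(x_n)\ge\rho-r$.
If $y_n\in Z$, then by (a) it was marked by an iteration $m<n$ of period $j$, and we join $n$ to $m$.

In the second case $\varphi(y_n)\ge\rho'$, by the choice of $n^*$.
Applying (\ref{eq:cone}) to iteration $m$ and vertex $y_n$, and using $\|y_n-x_n\|\le r$ twice, we get
$\|x_n-x_m\|\le\varphi(x_n)-\varphi(x_m)+H$.
Equivalently,
$$
\varphi(x_m)-\varphi(x_n)\le H-\|X_n-X_m\|\:.
$$
Let $n_1<\dots<n_k=n^*$ be the path from the root to $n^*$.
Summing along it gives $\varphi(x_{n_1})-\varphi(x_{n^*})\le W_j(H)$.
But $\varphi(x_{n_1})\ge\rho-r$, and $\varphi(x_{n^*})\le\rho'+h+2r$ by (\ref{eq:cone}).
Therefore $\rho-\rho'\le W_j(H)+h+3r$, which contradicts (d).
\end{proof}

\subsection{Ladders}

To verify condition (c), we approach $v$ by a sequence of younger and younger vertices.
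Put $\sigma_k=\gamma k^{1/d}2^{-k}/10$.
For $k\ge k_0$ we have
\begin{equation}\label{eq:scales}
\frac12\le\frac{\sigma_{k+1}}{\sigma_k}\le\frac35\:,
\qquad\text{and}\qquad
r_n\ge5\sigma_k\quad\text{for } n_0\le n\le N_{k+1}\:.
\end{equation}

\begin{definition}[ladder]
Let $j>k_0$ and $v\in F\setminus\{g\}$.
Walk along the segment from $v$ to $g$ by moves of \emph{levels} $j-1,j-2,\dots,k_0+1,k_0,k_0,k_0,\dots$.
A move of level $k$ has length $\sigma_k$, and is allowed only if the current distance to $g$ is at least $2\sigma_k$.
Stop at the first move that is not allowed.
The endpoints of the moves, listed from $g$ to $v$, are the \emph{rungs} $p_1,\dots,p_q$, with levels $k_1\le\dots\le k_q$; possibly $q=0$.
An \emph{$\varepsilon$-ladder} for $(v,j)$ is a sequence of vertices $y_1,\dots,y_q$, born in this order, such that $y_i$ is born in period $k_i$ and $|y_i-p_i|\le\varepsilon\sigma_{k_i}$.
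We put $y_0=p_0=g$, $y_{q+1}=p_{q+1}=v$, and $a_i=|p_{i+1}-p_i|$.
\end{definition}

Observe that $a_i=\sigma_{k_i}$ for $1\le i\le q$.
If $q\ge1$ then $\sigma_{k_1}\le a_0<4\sigma_{k_1}$, and if $q=0$ then $a_0<2\sigma_{j-1}\le4\sigma_j$.
Hence, with $\omega=(v-g)/|v-g|$,
\begin{equation}\label{eq:hops}
y_{i+1}-y_i=a_i\omega+\xi_i\:,\qquad|\xi_i|\le2\varepsilon a_i\:,\qquad\sum_{i=0}^qa_i=|v-g|\:.
\end{equation}

\begin{lemma}\label{lem:ladder}
Let $N_j\le m\le N_{j+1}$ and $v\in U_m\setminus\{g\}$.
If $y_1,\dots,y_q$ is an $\varepsilon$-ladder for $(v,j)$ with $\varepsilon\le1/10$, then
$D_m(v)\le\sum_{i=0}^q\|y_{i+1}-y_i\|$.
\end{lemma}

\begin{proof}
If $q\ge1$ then $|y_1-y_0|\le4.1\sigma_{k_1}$.
For $1\le i<q$ we have $|y_{i+1}-y_i|\le1.2\sigma_{k_i}\le2.4\sigma_{k_{i+1}}$.
Finally, $|v-y_q|\le4\sigma_j$.
By (\ref{eq:scales}), each of these distances is at most the radius in force when the younger of the two vertices is born.
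Apply Lemma~\ref{lem:marks}(ii) to the pair $(y_q,v)$, unless $y_q=v$, and then to the pairs $(y_{q-1},y_q),\dots,(y_0,y_1)$.
Each application shows that the vertex needed for the next one is unmarked at the required time.
\end{proof}

\section{Euclidean length in the plane: thin rectangles}
\label{sec:euclid}

In this section the hub is the target itself.
We protect a disc around it whose radius tends to zero, but exceeds the distance that marks can cover in one period.

\begin{theorem}\label{thm:euclid}
Let $F=[0,1]^2$, let the cost be Euclidean length, and let the start $s$ and the target $g$ be any two distinct interior points.
Let $\gamma,\eta>0$ and $\beta\in(0,1)$ be arbitrary, and let $r_n=\min\{\gamma\sqrt{\log n/n},\eta\}$.
Then there is $\delta>0$ such that
$$\p{Y_n\ge c^*+\delta\text{ for all }n}>0\:.$$
\end{theorem}

\begin{proof}
Let $b$ be half the minimum of $\eta$, $|s-g|$, and the distance from $g$ to the boundary of $F$.

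\emph{Attaching the target badly.}
Choose $n_0$ so large that the following two things hold.
First, for $n\ge n_0$ the radius $r_n$ is decreasing and less than $b/8$.
Second, there are points $s=z_0,z_1,\dots,z_{n_0-1}$, in this order on the segment $sg$, with consecutive distances at most $\eta/2$ and with $|z_{n_0-1}-g|=3b/4$.

With positive probability, $X_{n_0}=g$, and for every $n<n_0$ the sample $X_n$ is within distance $b/10$ of $z_n$ and is not on the line through $s$ and $g$.
Fix such samples.
Then $x_n=X_n$ for all $n\le n_0$.
All vertices older than $g$ are at distance more than $b/2$ from $g$.
The nearest of them, say $u$, is at distance less than $b$, so $u\neq s$.
Thus $g$ becomes a child of $u$, and
$$c_n(g)\ge|s-u|+|u-g|>|s-g|=c^*$$
for as long as $g$ is not rewired.
By Lemma~\ref{lem:marks}(i), it suffices to prove that with positive probability the hub $g$ is never marked.

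\emph{The good event.}
Put $\rho_k=k^{5/4}\sigma_k$.
We will choose $k_0$ large, and then $J>2k_0$ large.
In particular we require that $\rho_k$ is decreasing and $2\rho_k\le b/8$ for $k\ge k_0$.
Condition on the event that $X_n\in B(g,b/8)$ for $n_0<n\le N_J$, which has positive probability.
All these iterations are quiet, since their samples are at distance more than $3b/8$ from the vertices older than $g$.
The samples after time $n_0$ remain independent.
Each has density at least $1$ on $B(g,b/8)$, and those after time $N_J$ are uniform on $F$.

Let $E_k$ be the event that every rectangle with centre in $B(g,\rho_k)$ and side lengths $\sigma_k/10$ and $k^{-3/4}\sigma_k/10$ contains a sample of period $k$.
Such a sample is within distance $\eta$ of $g$, so it becomes a vertex.
Each of these rectangles contains a rectangle with half its side lengths, whose centre lies on a fixed square grid of mesh $k^{-3/4}\sigma_k/100$, and whose direction is a multiple of $k^{-3/4}/100$.
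There are $O(k^5)$ of the smaller rectangles.
Each has area $k^{-3/4}\sigma_k^2/400$, and $N_k\sigma_k^2=\gamma^2k/100$.
Therefore $E_k$ fails with probability at most
$$O(k^5)\exp\left(-\gamma^2k^{1/4}/40000\right)\:.$$
Choose $k_0$ so that these bounds sum to at most $1/4$ over $k\ge k_0$.

We have $r_{N_j}\le12\sigma_j$.
Put $H_j=\sigma_j+4\cdot12\sigma_j$.
For $j\ge J$, Lemma~\ref{lem:height} shows that with probability at least $1-M_j^{-2}$,
$$W_j(H_j)+H_j\le AM_jH_j^3+3H_j\log M_j+H_j=O(j\sigma_j)\:.$$
On the other hand, $\rho_j-\rho_{j+1}\ge j^{5/4}\sigma_j/3$ for large $j$.
So if $J$ is large, then with probability at least $1/2$ the events $E_k$ hold for all $k\ge k_0$, and
\begin{equation}\label{eq:speed}
W_j(H_j)+H_j\le\rho_j-\rho_{j+1}\qquad\text{for all }j\ge J\:.
\end{equation}
Assume this from now on.

\emph{Paths from the hub are almost straight.}
Let $j\ge J$, $N_j\le m\le N_{j+1}$, and $v\in U_m$, with $0<|v-g|<\rho_j$.
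A rung of level $k$ for $(v,j)$ can exist only if
$\sigma_k<\rho_j\le j^{5/4}(3/5)^{j-k}\sigma_k$.
For large $J$ this forces $k\ge j/2>k_0$.
Hence the rungs have distinct levels.

A rung $p_i$ of level $k$ lies in $B(g,\rho_k)$.
Use $E_k$ to choose $y_i$ in the rectangle that is centred at $p_i$ and has its long side parallel to $\omega$.
This gives a $(1/10)$-ladder in which $y_i$ is within distance $\theta\sigma_{k_i}$ of the line through $g$ and $v$, where $\theta=(j/2)^{-3/4}/20$.
So the component of $y_{i+1}-y_i$ orthogonal to $\omega$ has length at most $2\theta a_i$.
By (\ref{eq:hops}), its component $\lambda_i$ along $\omega$ is at least $0.8a_i$.
Consequently
$$|y_{i+1}-y_i|\le\lambda_i+\frac{(2\theta a_i)^2}{2\lambda_i}\le\lambda_i+2.5\,\theta^2a_i\:.$$
The $\lambda_i$ sum to $|v-g|$, and so Lemma~\ref{lem:ladder} gives
\begin{equation}\label{eq:straight}
D_m(v)\le|v-g|+2.5\,\theta^2\rho_j\le|v-g|+\sigma_j\:.
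\end{equation}

\emph{Induction.}
We show that for every $j\ge J$, no vertex at distance less than $\rho_j$ from $g$ is marked at time $N_j$.
This is true for $j=J$, when only the vertices older than $g$ are marked.
For the inductive step, apply Lemma~\ref{lem:barrier} with
$$\varphi(x)=|x-g|,\quad\rho=\rho_j,\quad\rho'=\rho_{j+1},\quad h=\sigma_j,\quad r=12\sigma_j\:.$$
Condition (a) is the induction hypothesis, (b) follows from $E_{j-1}$ and (\ref{eq:scales}), (c) follows from (\ref{eq:straight}), and (d) is (\ref{eq:speed}).
Hence $g$ is never marked.

So $\inf_nY_n>c^*$ with positive probability, and any sufficiently small $\delta$ will do.
\end{proof}

\begin{remark}
The proof needs $\rho_j$ to be much larger than $j\sigma_j$, and $\theta^2\rho_j$ to be $O(\sigma_j)$.
In dimension $d$, a tube of length $\sigma_j$ is likely to contain a sample of period $j$ only if its relative width $\theta$ is at least of order $j^{-1/(d-1)}$.
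This is why the argument is confined to the plane.
\end{remark}

\section{Goal regions in every dimension: flat norms}
\label{sec:flat}

If the unit ball of the norm has a flat face, then a path can zigzag slightly at no cost.
This lets us protect a region of fixed size.
Let $\mathbf{e}$ be the first standard basis vector, and let $\pi(z)$ be the first coordinate of $z$.

\begin{definition}[flat norm]
A norm is \emph{flat} if, after a rotation and multiplication by a positive constant, it satisfies $\|z\|\ge|\pi(z)|$ for all $z$, and $\|z\|=\pi(z)$ for all $z$ in a neighbourhood of $\mathbf{e}$.
\end{definition}

The $\ell_\infty$ norm is flat; it measures travel time when each coordinate has its own unit speed limit.
The $\ell_1$ norm is flat too, as one sees by rotating $(1,\dots,1)$ onto the first axis.
So is $\max\{|\pi(z)|,(1-\delta)|z|\}$ for $0<\delta<1$, which is arbitrarily close to the Euclidean norm.

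\begin{theorem}\label{thm:flat}
Let $d\ge2$, let the norm be flat, and let $\gamma,\eta>0$ and $C>1$.
There is an instance, in which $F$ is a box and the goal is an open set, with the following property.
For every sequence of radii such that $r_n\ge\gamma(\log n/n)^{1/d}$ for all large $n$ and $\sum_nr_n^{d+1}<\infty$, we have
$$\p{Y_n\ge Cc^*\text{ for all }n}>0\:.$$
\end{theorem}

\begin{proof}
Rotating the instance and scaling the cost do not affect the algorithm, so we assume that the norm is already in the form given in the definition.
Choose $\varepsilon\in(0,1/10]$ such that $\|z\|=\pi(z)$ whenever $|z-\mathbf{e}|\le3\varepsilon$.
Choose $\Lambda\ge1$ such that $\|z\|\le\Lambda|z|$ for all $z$.

\emph{The instance.}
Put $\ell=\min\{\eta,1\}/2$, $b=\ell/(10C)$, and $\nu=(\varepsilon\gamma/(20\sqrt d))^d$.
Let $F=[0,\ell]\times[0,w]^{d-1}$, where $w<b$ is so small that
\begin{enumerate}[(i)]
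\item the diameter of $F$ is less than $\min\{\eta,1\}$, so that $x_n=X_n$ always;
\item $\vol(F)\le\nu/(2d)$;
\item if $x,y\in F$, $\pi(x)<w$ and $|y-x|>\ell/(4\Lambda)$, then the unit vector $(y-x)/|y-x|$ is within distance $\varepsilon$ of $\mathbf{e}$.
\end{enumerate}
Let $s=(\ell-b,w/2,\dots,w/2)$, and let $\Gamma$ be the set of interior points $x$ of $F$ with $\ell-7b<\pi(x)<\ell-6b$.
Then $c^*=5b$.
We will make the tree run to the far end of the box and come back to $\Gamma$.
Put $F_0=\{x\in F:\pi(x)\le\ell-3b\}$.

\emph{Parameters.}
Now let the radii be given.
Choose $k_0\ge3$ so large that $\sigma_{k_0}\le w$, and that for $n\ge n_0:=N_{k_0}$ the radii are non-increasing and satisfy $\gamma(\log n/n)^{1/d}\le r_n<b$.
For $k\ge k_0$, cut $F_0$ into congruent boxes, the \emph{$k$-cells}, whose side lengths are between $\varepsilon\sigma_k/(2\sqrt d)$ and $\varepsilon\sigma_k/\sqrt d$.
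A $k$-cell has diameter at most $\varepsilon\sigma_k$ and volume at least $\nu k/N_k$.
By (ii), there are at most $N_k$ of them.

Put $H_j=4\Lambda r_{N_j}$ and
$$\Delta_j=\frac{AM_jH_j^{d+1}}{\vol(F)}+3H_j\log M_j+H_j\:.$$
Since $\log N_j\le\gamma^{-d}N_jr_{N_j}^d$, we have $\Delta_j=O(N_jr_{N_j}^{d+1})$.
By monotonicity, for $j>k_0$ the quantity $N_jr_{N_j}^{d+1}$ is at most twice the sum of $r_n^{d+1}$ over period $j-1$.
Hence we can choose $J>k_0$ with $\sum_{j\ge J}\Delta_j\le b$.
Let $\rho_J=\ell-4b$ and $\rho_{j+1}=\rho_j-\Delta_j$.
Then $\rho_j\ge\ell-5b\ge\ell/2$ for all $j\ge J$.

\emph{The first samples.}
With positive probability, $\pi(X_n)>\ell-2b$ for all $n<n_0$, and $\pi(X_{n_0})<w$.
Fix such samples, and let $g=X_{n_0}$ be the hub.
Order the $k_0$-cells by their distance from $g$.
As the cells have diameter less than $\sigma_{k_0}$,
\begin{equation}\label{eq:order}
\text{if }|p-g|\ge|p'-g|+\sigma_{k_0}\text{, then the cell of $p'$ precedes the cell of $p$.}
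\end{equation}
Condition on the following event of positive probability.
For each $k_0$-cell, say the $i$th, the $i$th sample of period $k_0$ falls in that cell; and all other samples $X_n$ with $n_0<n\le N_J$ fall in $F_0$.

Each sample $X_n$ with $n_0<n\le N_J$ is within distance $2\sigma_{k_0}<b$ of an older vertex in $F_0$.
Indeed, if $|X_n-g|\le\sigma_{k_0}$ we can take $g$.
Otherwise consider the point of the segment $X_ng$ at distance $\sigma_{k_0}$ from $X_n$.
By (\ref{eq:order}), its cell has already received a sample.
The vertices older than $g$ are at distance more than $b$ from $F_0$, and $r_n<b$.
So all these iterations are quiet, and no vertex in $F_0$ is marked at time $N_J$.

\emph{The good event.}
After the conditioning, the samples of the periods $k>k_0$ are still independent.
They have density at least $1/\vol(F)$ on $F_0$, and they are uniform from period $J$ on.
By (ii), the probability that some $k$-cell receives no sample of period $k$ is at most $N_ke^{-2dk}\le e^{-dk}$.
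Together with Lemma~\ref{lem:height}, this shows that the following holds with probability at least $1/2$.
For all $k\ge k_0$ every $k$-cell receives a sample of period $k$, and for all $j\ge J$ we have $W_j(H_j)+H_j\le\Delta_j$.
Assume this from now on.

\emph{Paths from the hub are exact.}
Let $\varphi(x)=\pi(x)-\pi(g)$.
Take $j\ge J$, $N_j\le m\le N_{j+1}$, and $v\in U_m\cap F_0$ with $v\neq g$.
For each rung $p_i$ of $(v,j)$, let $y_i$ be a sample of period $k_i$ in the $k_i$-cell of $p_i$.
At level $k_0$ we use the samples prescribed above, which are born in the right order by (\ref{eq:order}).
This gives an $\varepsilon$-ladder.

If $|v-g|\le\ell/(4\Lambda)$, then Lemma~\ref{lem:ladder} and (\ref{eq:hops}) give $D_m(v)\le2\Lambda|v-g|\le\ell/2$.
Otherwise, by (iii) and (\ref{eq:hops}), each vector $(y_{i+1}-y_i)/a_i$ is within distance $3\varepsilon$ of $\mathbf{e}$.
Then $\|y_{i+1}-y_i\|=\pi(y_{i+1})-\pi(y_i)$, and Lemma~\ref{lem:ladder} gives $D_m(v)\le\varphi(v)$.
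In both cases
\begin{equation}\label{eq:exact}
D_m(v)\le\max\{\varphi(v),\rho_{j+1}\}\:.
\end{equation}

\emph{Induction.}
Apply Lemma~\ref{lem:barrier} for $j=J,J+1,\dots$, with $\rho=\rho_j$, $\rho'=\rho_{j+1}$, $h=0$ and $r=\Lambda r_{N_j}$.
The set $Z$ is contained in $F_0$.
Condition (a) was checked above for $j=J$, and afterwards it is the conclusion of the previous application.
Condition (b) holds because every $(j-1)$-cell contains a vertex, (c) follows from (\ref{eq:exact}), and (d) holds by the choice of $\rho_{j+1}$.

Thus no vertex with $\varphi<\ell-5b$ is ever marked.
In particular, every vertex in $\Gamma$ is a descendant of $g$ at all times, so its cost is at least
$\|s-g\|\ge\ell-2b\ge5Cb=Cc^*$.
\end{proof}

\begin{remark}
This instance satisfies the hypotheses of~\cite[Theorem~38]{KF}.
The box fits in the unit cube.
The cost is additive, monotone, and bounded by a constant times Euclidean length.
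An optimal path is a segment at positive distance from the boundary of $F$.
Finally, $w$ can be taken so small that $\gamma$ satisfies the inequality in (\ref{eq:KF}), and the same instance then fails for every larger $\gamma$ as well.
\end{remark}

\section{Larger radii: a greedy walker}
\label{sec:positive}

We now show that the divergence of $\sum r_n^{d+1}$ is sufficient.
Here $F$ need not be convex.

\begin{theorem}\label{thm:positive}
If $\sum_nr_n^{d+1}=\infty$, then for every norm, every instance and every $\eta>0$, almost surely $\limsup_nY_n\le c^*$.
\end{theorem}

\begin{proof}
Choose $\Lambda\ge1$ with $|z|/\Lambda\le\|z\|\le\Lambda|z|$ for all $z$.
Fix a polygonal path $s=z_0,z_1,\dots,z_q$ in the interior of $F$ that ends in the goal, and choose $\delta>0$ such that its closed $\delta$-neighbourhood lies in $F$.
After subdividing, we may assume that $0<\|z_i-z_{i-1}\|\le\delta/(4\Lambda)$ for all $i$.
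Let $\theta>0$ satisfy $\theta<\eta$, $\Lambda^2\theta\le\min\{1/2,\delta/4\}$, and $2\theta<\min_i|z_i-z_{i-1}|$.
Put $\alpha_n=\min\{r_n,\theta\}/2$, and note that $\sum\alpha_n^{d+1}=\infty$.

Samples close to $s$ are always accepted, so almost surely the number of vertices tends to infinity.
Wait until it exceeds the index from which the radii are non-increasing.
From then on, the radius used in iteration $n$ is at least $r_n$.

Now put a walker at $s$.
It makes $q$ \emph{legs}, and in the $i$th leg it heads for $z_i$.
Suppose that it sits at the vertex $y$ when iteration $n$ begins, and let $\omega=(z_i-y)/|z_i-y|$.
The walker moves to $X_n$ if $X_n\in B(y+\alpha_n\omega,\theta\alpha_n)$, and stays at $y$ otherwise.
The leg ends as soon as a move, say in iteration $n$, takes the walker to within distance $\alpha_n$ of $z_i$.
Thus $|z_i-y|>\alpha_n$ before every move, and a move satisfies
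\begin{equation}\label{eq:move}
\begin{aligned}
\|X_n-y\|&\le(1+\Lambda^2\theta)\,\alpha_n\|\omega\|\:,\\
\|z_i-y\|-\|z_i-X_n\|&\ge(1-\Lambda^2\theta)\,\alpha_n\|\omega\|\ge\alpha_n/(2\Lambda)\:.
\end{aligned}
\end{equation}

We check that every move lands on a vertex.
The quantity $\|z_i-y\|$ is at most $\delta/(4\Lambda)+\Lambda\theta$ when the leg starts, and it decreases.
So $y$ stays in $B(z_i,\delta/2)$.
At a move we have $|X_n-y|\le2\alpha_n\le\theta$.
Hence $X_n$ and its nearest vertex lie in $B(z_i,\delta)\subseteq F$, and are at distance less than $\eta$ from each other.
Therefore $x_n=X_n$ is added, $y\in B_n$, and $c_n(x_n)\le c_{n-1}(y)+\|X_n-y\|$.

Next we check that every leg ends.
Given the past, a walker whose leg is in progress moves in iteration $n$ with probability at least a constant times $\alpha_n^d$.
By (\ref{eq:move}), the expected decrease of $\|z_i-y\|$ is then at least $\kappa\alpha_n^{d+1}$, for a constant $\kappa>0$.
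The total decrease during the leg is at most $\delta$.
So for every $N$,
$$
\p{\text{leg $i$ starts by time $N$ and never ends}}\cdot\kappa\sum_{n>N}\alpha_n^{d+1}\le\delta\:,
$$
and this probability must be zero.

Almost surely, then, the walker reaches a vertex within distance $\theta$ of $z_q$.
Summing (\ref{eq:move}) over all moves shows that the cost of this vertex is at most
$$
L_\theta=\frac{1+\Lambda^2\theta}{1-\Lambda^2\theta}\ \sum_{i=1}^q\big(\|z_i-z_{i-1}\|+\Lambda\theta\big)\:.
$$
If the goal is an open set and $\theta$ is small, this vertex lies in the goal.

Suppose instead that the goal is the target $g=z_q$.
If $g$ is not yet a vertex, it will be added the next time it is sampled, since there is now a vertex within distance $\theta$ of it.
Once $g$ is a vertex, start a second walker at $s$.
Its last move, say in iteration $n$, creates a vertex within distance $\alpha_n$ of $g$.
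Then $g\in B_n$, and (\ref{eq:relax}) gives $c_n(g)\le L_\theta+\Lambda\theta$.

In both cases $\limsup Y_n\le L_\theta+\Lambda\theta$ almost surely.
Let $\theta\to0$, and then let the cost of the path tend to $c^*$.
\end{proof}

Theorems~\ref{thm:flat} and~\ref{thm:positive} together give the threshold.

\begin{corollary}\label{cor:threshold}
Let $d\ge2$ and $\eta>0$.
Suppose that the radii are eventually non-increasing and that $\liminf_n nr_n^d/\log n>0$.
Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\sum_nr_n^{d+1}=\infty$.
\item \rrt{} is asymptotically optimal for every norm and every instance.
\item \rrt{} is asymptotically optimal for $\ell_\infty$ length whenever the free space is a box and the goal is an open set.
\end{enumerate}
\end{corollary}

\end{document}
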